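# A Böhm Theorem for Call-by-Need

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two λ-terms take the same number of call-by-need β-steps in every context. This happens exactly when they have the same *need tree*, a Lévy–Longo tree that also records sharing and cost. Need trees characterize improvement between β-convertible terms as well, and both questions become decidable on normalizable terms. Counting steps is essential: if only termination is observed, contextual equivalence is $\Pi^0_2$-complete already on normal forms.

## 1 Introduction

Call-by-need exists in order to save work, so a theory of call-by-need programs should say when two of them do the same work. This paper answers that question for the pure λ-calculus. It connects two lines of research, *improvement* and *Böhm theorems*, by means of a third one, evaluation with *open terms*.

*Call-by-Need and Its Cost.* Call-by-need (CbNeed) evaluates an argument only if its value is required, and at most once. It terminates on the same terms as call-by-name [5], so the two differ only in cost. The natural measure of cost is the number of β-steps. Accattoli and Leberle [4] began the study of this measure beyond closed terms, and Biernacka, Charatonik, and Drab [8] gave an efficient machine for strong evaluation. These works concern whole programs. They do not say when one part of a program can replace another at no extra cost.

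*Improvement.* A term $u$ *improves* $t$ if replacing $t$ by $u$ never makes a program slower. Moran and Sands [17] developed this notion for CbNeed, with a context lemma and sound proof rules, and Schmidt-Schauß and Sabel [19] applied it to further transformations. Costs can also be computed compositionally, by multi types [2] or by clairvoyant evaluation [15]. To our knowledge, no semantics has been shown to be *complete* for equality of CbNeed costs, even in the pure calculus.

*Böhm Theorems.* For head evaluation, contextual equivalence is described by comparing trees: one evaluates each term alone and no longer needs to consider contexts. This goes back to Böhm's separation theorem [10] and to Hyland and Wadsworth, see [7]. The weak case, to which CbNeed belongs, has resisted. Its natural trees, those of Lévy and Longo, are too discriminating, and they are matched only after adding concurrency [18] or resources [11] to contexts. Abramsky and Ong [1] left open the full abstraction problem for the pure calculus. Di Gianantonio [13] approached it with games, and tree representations of contextual equivalences are asked for in the TLCA list of open problems [12].

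*This Paper.* We show that CbNeed has a Böhm theorem when costs are observed, and has no effective one when they are not. The trees are obtained by iterating open evaluation, and the separating contexts are pure λ-terms.

*Difficulties.* Cost is not additive, since two parts of a term may need the same step. An abstraction may be called many times, and only some of the work below it is repeated. Finally, sharing inside a term also shares work *of its context*, so that two terms with the same unfolding can induce very different runs of the same context.

*Outcome.* We associate a need tree with every term, and prove the following.

- *Full abstraction*: two arbitrary terms have the same cost in all contexts if and only if their need trees are equal (Theorem 5.5).
- *Improvement*: between terms with the same Lévy–Longo tree, in particular between β-convertible terms, improvement is an explicit order on need trees (Theorem 5.5).
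- *Decidability and dichotomy*: between terms with the same normal form, both relations are decidable. Moreover, replacing one term by the other either costs at most a constant factor in all contexts, or causes an exponential slowdown in some (Theorems 5.6 and 5.7).
- *Impossibility*: if only termination is observed, the soundness of a single η-step in a β-normal form is $\Pi^0_2$-complete (Theorem 6.1).

We do not characterize improvement between terms that differ by η, and we do not treat constructors or recursive bindings.

*Related Work.* The closest result is due to Accattoli, Lancelot, Manzonetto, and Vanoni [3], who recover Böhm tree equality by counting interactions between a term and its context. Their evaluation is by name, so sharing plays no role. Ghica's slot games [14] are fully abstract for improvement in an Algol-like language. We borrow two classical ideas: the naming of shared work by labels, which is Lévy's, in the weak form of [9, 6], and Böhm's use of tupling combinators to explore a term.

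*Proofs.* The body gives definitions and statements. Complete proofs are in the Appendix.

## 2 What Contexts Can See

Let $\mathsf I:=\lambda x.x$ and $\Omega:=(\lambda x.xx)(\lambda x.xx)$. The following pairs motivate the definition of need trees. In each of them, the $\mathsf I$ on the left balances the redex on the right. The claims about them follow from Theorem 5.5.

*Shared Applications.* Consider $\mathsf I\,(f(xa)(xa))$ and $(\lambda z.fzz)(xa)$. The second term strictly improves the first, because a context can make $xa$ expensive and then ask for both arguments. A tree must therefore record which applications of variables are shared.

*Shared Abstractions.* If $v$ is an abstraction, then $\mathsf I\,(fvv)$ and $(\lambda z.fzz)v$ have the same cost in every context. The two optimizations that make up useful sharing [4] thus have a different status: contexts can detect the duplication of a normal application, but not that of an abstraction.

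*Repeated Calls.* The terms $\mathsf I\,(\lambda y.y(xa))$ and $(\lambda z.\lambda y.yz)(xa)$ differ only when the abstraction on $y$ is called at least twice. A tree must contain several copies of the body of each abstraction.

*The Last Abstraction.* Let $w:=\mathsf I\,(\lambda y.\Omega)$. Then $\mathsf I\,(fww)$ and $(\lambda z.fzz)w$ have the same cost in every context, although only the second shares the redex of $w$. An abstraction that has been reached is either applied or returned as the final result, so a terminating run evaluates $w$ at most once. Costs must be compared only on sets of positions that a run can visit.

## 3 A Counting Presentation of Closed Call-by-Need

*The Calculus.* Terms are $t,u,s::=x\mid\lambda x.t\mid tu$. We use the split presentation of [4]. A program $(t,e)$ is a term with a list of explicit substitutions (ESs) $[x\leftarrow u]$, each binding $x$ to its left. With $@$ for appending an ES, evaluation contexts are
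$$H::=\langle\cdot\rangle\mid Ht,\qquad H^*::=(H,e)\mid H^*@[x\leftarrow t]\mid H^*\langle x\rangle@[x\leftarrow H].$$
The rules are
$$H^*\langle(\lambda x.t)u\rangle\to_{\mathsf m}H^*\langle t,[x\leftarrow u]\rangle,\qquad H^*\langle x\rangle\to_{\mathsf e}H^*\langle v\rangle.$$
In the second rule, $H^*$ binds $x$ to the abstraction $v$. In the first, the new ES goes just after the ES containing the hole, or first in the list if the hole is in the main term.

For closed $s$, let $\mathsf{cost}(s)$ be the number of $\mathsf m$-steps from $(s,\epsilon)$ to a program whose main term is an abstraction, and $\infty$ if no such program is reached.

**Definition 1 (Contextual relations).** Let $C$ range over pure one-hole contexts closing both $t$ and $u$.

- *Improvement*: $t\succeq u$ if $\mathsf{cost}(C\langle t\rangle)\ge\mathsf{cost}(C\langle u\rangle)$ for all $C$.
- *Cost equivalence*: $t\approx u$ if $t\succeq u$ and $u\succeq t$.
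- *Contextual equivalence*: $t\simeq u$ if, for all $C$, the two costs are both finite or both infinite.

*Nodes.* We now give a name to each piece of work. Fix a closed term $s$. A *node* is a formal expression $p(b_1,\dots,b_k)$, where $p$ is an occurrence of a subterm of $s$, and there is one *binding* $b_i$ for each variable in scope at $p$, outermost first. A node is a variable, an abstraction, or an application according to $p$. For now, bindings are application nodes: a variable is bound to the application that supplied its argument.

If $\alpha=p(\vec b)$ is an application whose occurrence has children $p_1,p_2$, put $\mathsf{fun}\,\alpha:=p_1(\vec b)$ and $\mathsf{arg}\,\alpha:=p_2(\vec b)$. If $v=q(\vec b)$ is an abstraction with body $q'$, put $\mathsf{body}(v,b):=q'(\vec b,b)$.

*Evaluation of Nodes.* The judgment $a\Downarrow_N w$ is defined by three rules.

- (abs) If $a$ is an abstraction, then $a\Downarrow_\emptyset a$.
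- (var) If $a$ is a variable bound to $\alpha$ and $\mathsf{arg}\,\alpha\Downarrow_N w$, then $a\Downarrow_N w$.
- (β) If $\mathsf{fun}\,\alpha\Downarrow_N v$ with $v$ an abstraction, and $\mathsf{body}(v,\alpha)\Downarrow_M w$, then $\alpha\Downarrow_{N\cup M\cup\{\alpha\}}w$.

A node has at most one derivation. If it has one, it *converges*, and we write $\mathsf{val}(a):=w$ and $\mathsf{need}(a):=N$. These are the rules of call-by-name. Sharing comes only from the fact that $N$ is a set.

**Proposition 3.1 (Cost counts needed nodes).** *A closed term $s$ has finite cost if and only if its root node $s()$ converges, and then $\mathsf{cost}(s)=|\mathsf{need}(s())|$.*

## 4 Need Trees

*Open Evaluation.* Let $t$ be any term, and let $\vec x$ list variables including its free ones. The variables $\vec x$ are in scope at every occurrence, before the binders of $t$. Bindings may now also be *symbols* $y$, which stand for unknown arguments. Values may also be *neutral*, of the form $(y;\gamma_1,\dots,\gamma_n)$, where $n\ge0$ and the $\gamma_j$ are application nodes. We add two rules.

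- (sym) If $a$ is a variable bound to the symbol $y$, then $a\Downarrow_\emptyset(y;)$.
- (call) If $\mathsf{fun}\,\alpha\Downarrow_N(y;\vec\gamma)$, then $\alpha\Downarrow_{N\cup\{\alpha\}}(y;\vec\gamma,\alpha)$.

An application is a *tick* if its function evaluates to an abstraction, and a *call* if its function evaluates to a neutral value.

The next lemma relates open and closed evaluation. Let $C\langle t\rangle$ be closed, let $\vec x$ be the variables in scope at the hole, and let $\theta$ map symbols to application nodes of $C\langle t\rangle$. Replacing symbols turns a node $a$ of $t$ into a node $a\theta$ of $C\langle t\rangle$.

**Lemma 4.1 (Instantiation).**

1. *If $\mathsf{val}(a)$ is an abstraction $v$, then $\mathsf{val}(a\theta)=v\theta$ and $\mathsf{need}(a\theta)=\mathsf{need}(a)\theta$.*
2. *Let $\mathsf{val}(a)=(y;\gamma_1,\dots,\gamma_n)$. Put $c:=\gamma_n\theta$ if $n>0$, and $c:=\mathsf{arg}\,\theta(y)$ otherwise. Then $a\theta$ converges if and only if $c$ does. In that case the derivation of $c$ is contained in that of $a\theta$, properly if $n=0$, and*
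$$\mathsf{val}(a\theta)=\mathsf{val}(c),\qquad\mathsf{need}(a\theta)=\mathsf{need}(a)\theta\cup\mathsf{need}(c).$$
3. *In the situation of point 2, $\mathsf{val}(\mathsf{fun}\,\gamma_j)=(y;\gamma_1,\dots,\gamma_{j-1})$ and $\{\gamma_j\}\cup\mathsf{need}(\mathsf{fun}\,\gamma_j)\subseteq\mathsf{need}(a)$ for all $j$.*
4. *If $a\theta$ converges, then so does $a$.*

*Positions.* A *position* is a word whose letters are either numbers $j\ge1$, meaning "take the $j$-th argument", or *indices* $[i]$ with $i\ge0$, meaning "enter the $i$-th copy of the body". As symbols we use the *root symbols* $\vec x$, and one symbol $y_\sigma$ for each position $\sigma$ ending in an index. Define
$$\begin{aligned}
\mathsf{node}_t(\varepsilon)&:=t(\vec x),\\
\mathsf{node}_t(\pi[i])&:=\mathsf{body}(v,y_{\pi[i]})&&\text{if }\mathsf{node}_t(\pi)\text{ evaluates to the abstraction }v,\\
\mathsf{node}_t(\pi j)&:=\mathsf{arg}\,\gamma_j&&\text{if it evaluates to }(y;\gamma_1,\dots,\gamma_n)\text{ and }j\le n.
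\end{aligned}$$
Let $D_t$ be the set of positions whose node is defined and converges. The *shape* $\mathsf{sh}_t(\pi)$ of $\pi\in D_t$ is $\lambda$ if the value is an abstraction. It is $(y,n)$ if the value is $(y;\gamma_1,\dots,\gamma_n)$, and we then write $\gamma_t(\pi,j):=\gamma_j$.

An *exploration* of $t$ is a finite, non-empty, prefix-closed set $E\subseteq D_t$ in which at most one maximal element has shape $\lambda$. Such an element is the *λ-leaf* of $E$. We put $\mathsf{need}_t(E):=\bigcup_{\pi\in E}\mathsf{need}(\mathsf{node}_t(\pi))$.

**Definition 2 (Need tree).** The need tree $\mathsf{NT}(t)$ has three components:

- the *shape* $\mathsf{sh}_t$, a partial function on positions with domain $D_t$;
- the *sharing* relation, defined by $(\pi,j)\sim_t(\pi',j')$ if $\gamma_t(\pi,j)=\gamma_t(\pi',j')$;
- the *weight* $W_t(E):=|\mathsf{need}_t(E)|$ of each exploration $E$.

We write $\mathsf{NT}(t)\ge\mathsf{NT}(u)$ if $\mathsf{sh}_t\subseteq\mathsf{sh}_u$, ${\sim_t}\subseteq{\sim_u}$, and $W_t(E)\ge W_u(E)$ for every exploration $E$ of $t$.

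A need tree mentions neither the syntax of $t$ nor any context. It is unchanged if $\vec x$ is reordered or extended with unused variables.

**Lemma 4.2 (Locality).** *In $\mathsf{node}_t(\pi)$, in its value, and in the nodes it needs, every binding at every depth is a tick, a root symbol, or a symbol $y_\sigma$ with $\sigma$ a prefix of $\pi$. Changing the indices of $\pi$ only renames these symbols accordingly.*

*Relationship with Lévy–Longo Trees.* The Lévy–Longo tree of a term is obtained by taking its weak head normal form, if any, and continuing in the body or in the arguments. Since our rules compute weak head normal forms, $\mathsf{sh}_t$ is this tree with every body repeated countably many times. In particular β-convertible terms have the same shape, and the shape of a normalizable term is that of its normal form.

## 5 Full Abstraction

*Correctness.* A run of $C\langle t\rangle$ splits into work done by $C$ and one exploration for each evaluated copy of $t$. The same split bounds the run of $C\langle u\rangle$, provided that $u$ shares at least as much as $t$.

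**Proposition 5.1 (Decomposition).** *Let $\mathsf{sh}_t\subseteq\mathsf{sh}_u$ and ${\sim_t}\subseteq{\sim_u}$. Let $C$ close $t$ and $u$, with $\mathsf{cost}(C\langle t\rangle)$ finite. Then there are a number $k$ and finitely many explorations $E_r$ of $t$ such that*
$$\mathsf{cost}(C\langle t\rangle)=k+\sum_r W_t(E_r),\qquad\mathsf{cost}(C\langle u\rangle)\le k+\sum_r W_u(E_r).$$
*Moreover, $\sum_r|E_r|\le3\,\mathsf{cost}(C\langle t\rangle)+1$.*

*Completeness.* Conversely, pure contexts can observe each of the three components.

**Proposition 5.2 (Weights are observable).** *Let $\mathsf{sh}_t\subseteq\mathsf{sh}_u$, and let $E$ be an exploration of $t$. There are a context $C$ and a number $k$ such that $\mathsf{cost}(C\langle s\rangle)=k+W_s(E)$ for both $s\in\{t,u\}$.*

To observe sharing, a context attaches a private suspended computation to each call. Forcing those of two calls reveals whether they are the same call, and iterating the experiment amplifies the difference.

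**Proposition 5.3 (Sharing is observable).** *Let $\mathsf{sh}_t\subseteq\mathsf{sh}_u$ and ${\sim_t}\not\subseteq{\sim_u}$. There are contexts $C_R$, for $R\ge1$, with $\mathsf{cost}(C_R\langle t\rangle)=O(R)$ and $\mathsf{cost}(C_R\langle u\rangle)\ge2^R$.*

Termination does not always detect an η-expansion. Cost does, because the expansion is paid for at every call.

**Proposition 5.4 (Shapes are observable).** *If $t\approx u$, then $\mathsf{sh}_t=\mathsf{sh}_u$.*

**Theorem 5.5 (Full abstraction).** *For all terms $t$ and $u$:*

1. *$\mathsf{NT}(t)\ge\mathsf{NT}(u)$ if and only if $t\succeq u$ and $\mathsf{sh}_t\subseteq\mathsf{sh}_u$.*
2. *$\mathsf{NT}(t)=\mathsf{NT}(u)$ if and only if $t\approx u$.*

*Proof.* In point 1, the direct implication is Proposition 5.1. For the converse, Proposition 5.3 gives the inclusion of sharing and Proposition 5.2 the inequality of weights. Point 2 follows from Proposition 5.4 and point 1, applied in both directions. ∎

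*Decidability.* Even a normal form may have infinitely many explorations, because indices are unbounded. A pumping argument reduces them to finitely many.

**Theorem 5.6 (Decidability).** *There is an algorithm that, given two normalizable terms, decides whether $t\approx u$. If they have the same normal form, it also decides whether $t\succeq u$.*

*Complexity.* When constant factors are ignored, only sharing matters. This gives an exact criterion for a transformation such as inlining to be safe for time.

**Theorem 5.7 (Constant or exponential).** *Let $t$ and $u$ have the same normal form. If ${\sim_t}\subseteq{\sim_u}$, there is a constant $c$ such that*
$$\mathsf{cost}(C\langle u\rangle)\le c\,(\mathsf{cost}(C\langle t\rangle)+1)\quad\text{for all closing }C.$$
*Otherwise there are contexts $C_R$ in which $t$ costs $O(R)$ and $u$ costs at least $2^R$.*

## 6 No Böhm Theorem without Costs

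By Proposition 3.1, the relation $\simeq$ is the contextual equivalence of the pure lazy λ-calculus [1]. It equates $x(\lambda y.xy)$ and $xx$, but not $\lambda y.xy$ and $x$. One might hope to describe it by trees up to a suitably restricted η-rule. The next theorem shows that no effective restriction works.

**Theorem 6.1 (Undecidability on normal forms).** *Given closed β-normal forms $t$ and $u$ such that $u$ is obtained from $t$ by one η-reduction, deciding $t\simeq u$ is $\Pi^0_2$-complete.*

The idea is to compare $x(\lambda y.Ny)$ with $xN$, where $N$ is itself of the form $xM$. A context can separate them only by making $x$ behave as the identity. Once $x$ is the identity, the normal form $M$ can run any computation.

*Consequences.* A semantics whose equality on normal forms is in $\Sigma^0_1$ or in $\Pi^0_1$ cannot be fully abstract for $\simeq$. This excludes equality of trees, finite or infinite, whose labels can be computed from the normal form. It also excludes every model that interprets a term by its typings, if type checking of normal forms is decidable. The obstruction is of the same kind as Loader's for finitary PCF [16]. It does not exclude models obtained by a non-effective quotient.

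## A Proofs of Sect. 3 (Closed Call-by-Need)

**Proof of Proposition 3.1.** We run a standard lazy machine [20] on nodes. A state $(a,S,h)$ consists of a current node, a stack of applications $\alpha$ and markers $\#\alpha$, and a heap mapping applications to nodes. The initial state is $(s(),\epsilon,\emptyset)$. With $v$ an abstraction, the transitions are:

1. $(\alpha,S,h)\to(\mathsf{fun}\,\alpha,\ \alpha::S,\ h)$.
2. $(v,\alpha::S,h)\to(\mathsf{body}(v,\alpha),\ S,\ h[\alpha\mapsto\mathsf{arg}\,\alpha])$. We say that $\alpha$ *fires*.
3. $(a,S,h)\to(h(\alpha),S,h)$, if $a$ is a variable bound to $\alpha$ and $h(\alpha)$ is an abstraction.
4. $(a,S,h)\to(h(\alpha),\#\alpha::S,h)$, if $a$ is a variable bound to $\alpha$ and $h(\alpha)$ is not an abstraction. We say that $\alpha$ is *entered*.
5. $(v,\#\alpha::S,h)\to(v,S,h[\alpha\mapsto v])$.

Use fired applications as variable names, and read a node as its subterm with each variable renamed to its binding. A state with stack $S_0\,\#\alpha_1\,S_1\cdots\#\alpha_r\,S_r$, where the $S_i$ contain no marker, is read as follows. Let $t_0$ be $a$ applied to the arguments of the applications in $S_0$, and let $t_i$ be $\alpha_i$ applied to those in $S_i$. The main term is $t_r$, the ES of $\alpha_i$ contains $t_{i-1}$, and the ES of any other fired $\alpha$ contains $h(\alpha)$. A new ES is placed as in the $\mathsf m$-rule.

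By induction on the run, we show that the state reads as a reduct of $(s,\epsilon)$ with the current node in evaluation position, and that no application becomes current twice.

Transition 2 is an $\mathsf m$-step. Its name $\alpha$ is fresh, because $\alpha$ was pushed only once. Transitions 3 and 5 are $\mathsf e$-steps, and the other two leave the program unchanged. An ES mentions only ESs to its right, so $\alpha$ is never looked up while $\#\alpha$ is on the stack. Afterwards $h(\alpha)$ is an abstraction, so $\alpha$ is entered at most once. Finally, an application node other than the root is the function, the argument, or the instantiated body of a unique $\alpha$. It becomes current only when $\alpha$ is respectively pushed, entered, or fired, hence at most once.

Transitions 1 and 4 move down a term or rightwards in the environment, so they cannot go on forever by themselves. The machine therefore halts if and only if $\mathsf{cost}(s)$ is finite, and then $\mathsf{cost}(s)$ is the number of distinct applications fired.

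On the other hand, the machine builds the derivation of $s()$ depth first. It omits only repetitions of completed derivations of nodes $\mathsf{arg}\,\alpha$. So it halts if and only if $s()$ converges, and the fired applications form $\mathsf{need}(s())$. ∎

## B Proofs of Sect. 4 (Need Trees)

**Proof of Lemma 4.1.** Instantiation commutes with $\mathsf{fun}$, $\mathsf{arg}$, and $\mathsf{body}$. We prove points 1–3 together, by induction on the derivation of $a$.

- *Rule* (abs) is immediate.
- *Rule* (sym): the node $a\theta$ is a variable bound to $\theta(y)$, so its only possible premise is the derivation of $c$.
- *Rule* (var): the same rule applies to $a\theta$, and we use the induction hypothesis.
- *Rule* (β): by point 1 for $\mathsf{fun}\,a$, the same rule applies to $a\theta$, with the instance of the same body. We use the induction hypothesis for that body.
- *Rule* (call): here $a=\gamma_n$ and $a\theta=c$. If $c$ converges, then $\mathsf{need}(a)\theta\subseteq\mathsf{need}(c)$, by point 2 for $\mathsf{fun}\,a$. Point 3 follows from the premise and the induction hypothesis.

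Point 4 is by induction on the derivation of $a\theta$. The only non-trivial case is an application, where $\mathsf{fun}\,a$ converges by induction. If its value is neutral, rule (call) applies. If it is an abstraction $v$, then by point 1 the second premise for $a\theta$ concerns $\mathsf{body}(v,a)\theta$, and induction applies again. ∎

**Proof of Lemma 4.2.** Bindings are created only by rule (β), which uses a tick, and by the clause for $\pi[i]$, which uses $y_{\pi[i]}$. No rule depends on the name of a symbol. ∎

## C Proofs of Sect. 5 (Full Abstraction)

### C.1 Correctness

We prove Proposition 5.1 by describing both runs at once. Take as $\vec x$ the variables in scope at the hole of $C$.

*Descriptions.* There are three kinds of descriptions.

- An *item* is $p(d_1,\dots,d_m)$, where $p$ is an occurrence in $C$, possibly the hole, and there is one public application $d_i$ for each variable in scope. Items whose occurrence is the hole are called *copies*, and written $r$.
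- A *place* is a pair $(r,\pi)$ of a copy and a position.
- A *located call* is a pair $(r,\gamma)$ of a copy and a call of $t$.

A *public application* is an application item or a located call.

The procedure below gives each located call $(r,\gamma)$ that it meets an *address* $(\pi,j)$ with $\gamma_t(\pi,j)=\gamma$. It also gives each symbol $y$ that it uses in a copy $r$ a *source* $\mathsf{src}(r,y)$, which is a public application. The sources of the root symbols are the bindings of $r$. Addresses and sources never change.

For a public application $d$, let $\mathsf{Arg}\,d$ be its right child if $d$ is an item, and the place $(r,\pi j)$ if $d$ is a located call with address $(\pi,j)$.

*Readings.* For $s\in\{t,u\}$, a description $d$ is read as a node $d^s$ of $C\langle s\rangle$. Put $\theta_r^s(y):=\mathsf{src}(r,y)^s$, and
$$p(d_1,\dots,d_m)^s:=p(d_1^s,\dots,d_m^s),\qquad(r,\pi)^s:=\mathsf{node}_s(\pi)\theta_r^s,\qquad(r,\gamma)^s:=\gamma_s(\pi,j)\theta_r^s,$$
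where the hole is read as the root of $s$, and $(\pi,j)$ is the address of $(r,\gamma)$. Since ${\sim_t}\subseteq{\sim_u}$,
$$(r,\gamma_t(\pi',j'))^s=\gamma_s(\pi',j')\theta_r^s\quad\text{even if }(\pi',j')\text{ is not the address.}\tag{1}$$

*The Procedure.* It maintains a set $A$ of application items and a set $E_r$ for each copy, all initially empty. We abbreviate, for $\mathsf{sh}_t(\pi)=(y,n)$,
$$\mathsf{Spine}(r,\pi,0):=\mathsf{Run}(\mathsf{Arg}\,\mathsf{src}(r,y)),\qquad\mathsf{Spine}(r,\pi,j):=\mathsf{Run}(r,\gamma_t(\pi,j))\quad(1\le j\le n).$$
In the second case, the located call receives the address $(\pi,j)$ if it has none yet. Then $\mathsf{Run}(d)$ is defined by cases.

1. If $d$ is an abstraction item, return $d$.
2. If $d$ is a variable item bound to $e$, return $\mathsf{Run}(\mathsf{Arg}\,e)$.
3. If $d$ is a copy $r$, return $\mathsf{Run}(r,\varepsilon)$.
4. If $d=(r,\pi)$, add $\pi$ to $E_r$. Return $d$ if $\mathsf{sh}_t(\pi)=\lambda$, and $\mathsf{Spine}(r,\pi,n)$ if $\mathsf{sh}_t(\pi)=(y,n)$.
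5. If $d$ is a public application that has been run before, return its stored result. Otherwise *execute* it as follows, then store and return the result.
   - If $d$ is an item, add it to $A$ and let $f$ be the result of running its left child. If $d=(r,\gamma)$ has address $(\pi,j)$, let $f:=\mathsf{Spine}(r,\pi,j-1)$.
   - If $f$ is an abstraction item, run its body with the additional binding $d$. If $f=(r',\pi')$, choose an index $i$ not used so far, set $\mathsf{src}(r',y_{\pi'[i]}):=d$, and run $(r',\pi'[i])$.

We start from the root item of $C$, and put
$$\mathcal N_s:=\{d^s:d\in A\}\cup\bigcup_r\mathsf{need}_s(E_r)\theta_r^s.$$
These sets only grow during the procedure.

**Lemma C.1 (Simulation).** *Consider an invocation $\mathsf{Run}(d)$ such that $d^t$ converges. It returns an abstraction item or a place of shape $\lambda$, say $f$. For both $s\in\{t,u\}$, the node $d^s$ converges, $\mathsf{val}(d^s)=\mathsf{val}(f^s)$, and $\mathsf{need}(d^s)\subseteq\mathcal N_s$ on return. Everything that the invocation adds to $\mathcal N_t$ lies in $\mathsf{need}(d^t)$.*

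*Proof.* We use induction on the height of the derivation of $d^t$. In each case below, the $t$-reading of a nested invocation has its derivation inside that of $d^t$. The height decreases strictly, except possibly when passing from case 3 to case 4 and from case 4 to case 5. So the induction is well founded, and no application is met again during its own execution.

Cases 1 and 2 are rules (abs) and (var). In case 3 the readings do not change.

In case 4, Lemma 4.1.4 gives $\pi\in D_t$, so $\pi$ has the same shape in $u$. The sources required exist by Lemma 4.2. If the shape is $\lambda$, we conclude by Lemma 4.1.1. Otherwise, by (1), the description run by $\mathsf{Spine}$ reads, for both $s$, as the node $c$ of Lemma 4.1.2. That lemma and the induction hypothesis give the claim.

In case 5, a stored result satisfies the claim because of the earlier execution. Suppose that $d$ is executed. We first check that $\mathsf{fun}\,d^s$ has the same value as $f^s$ and that the nodes it needs, as well as $d^s$, are in $\mathcal N_s$. For an item, this is the induction hypothesis and the fact that $d\in A$. For a located call with address $(\pi,j)$ we have $\pi\in E_r$. We then use Lemma 4.1.3, Lemma 4.1.2 for $\mathsf{fun}\,\gamma_s(\pi,j)$, equation (1), and the induction hypothesis.

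The description run next reads as $\mathsf{body}(\mathsf{val}(f^s),d^s)$. When $f$ is a place, this follows from Lemma 4.1.1 and the choice of the new source. Rule (β) and the induction hypothesis conclude. ∎

At the end, therefore, $\mathcal N_t$ is exactly the set of nodes needed by $C\langle t\rangle$, and $\mathcal N_u$ contains those needed by $C\langle u\rangle$. With $k:=|A|$, Proposition 3.1 gives the stated inequality for $u$. The equality for $t$ requires that no node be counted twice.

**Lemma C.2 (Injectivity).** *Consider the application items $d$, and the pairs $(r,a)$ with $a$ an application node of $t$, that occur in the procedure, including those in $\mathsf{need}_t(E_r)$ and those occurring as bindings. Distinct ones have distinct $t$-readings $d^t$ and $a\theta_r^t$.*

*Proof.* Suppose two of them have the same reading, and use induction on its size. They have the same occurrence, so they are both items or both pairs. If they are items, their bindings are equal by induction.

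Let them be $(r,a)$ and $(r',a')$. The sources of their root symbols are equal by induction, so $r=r'$. Compare any other two corresponding bindings, using Lemma 4.2.

- Two ticks are equal by induction.
- Two symbols have the same source, by induction. They are equal because an application is executed once, and so is the source of at most one non-root symbol.
- If one is a symbol and the other a tick, then by induction the source of the symbol is that tick. This is impossible, since a source is an item or a call. ∎

*Proof of Proposition 5.1.* By Lemma C.2, $|\mathcal N_t|=k+\sum_r|\mathsf{need}_t(E_r)|$.

Each $E_r$ is finite and prefix-closed by construction. A place of shape $\lambda$ added in case 4 is passed back unchanged until it becomes either the final result or the value $f$ of an execution. In the latter event one of its children is added. So only the final result can be a λ-leaf, and each $E_r$ is an exploration.

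Finally, every place that is run is, possibly through case 3, the initial description or the left child, the argument, or the body of an executed application. By Lemma C.2 at most $\mathsf{cost}(C\langle t\rangle)$ applications are executed. This gives the bound on $\sum_r|E_r|$. ∎

### C.2 Completeness

*Scripts.* The *tupler* of arity $K$ is $P_K:=\lambda a_1\dots a_K.\lambda k.\,k\,a_1\cdots a_K$. We write $h\,M^n$ for $h$ applied to $n$ copies of $M$. Arities are always chosen larger than the finitely many numbers of arguments under consideration.

A *script* for $s$ binds a variable $h_\pi$, the *handle* of $\pi$, for some positions $\pi$. It begins with
$$(\lambda h_\varepsilon.\langle\cdot\rangle)\,((\lambda\vec x.s)\,P_K\cdots P_K),$$
and continues with a nest of steps of the following kinds, each used at most once and only after $h_\pi$ has been bound.

- $\mathsf{Open}(\pi[i]):=(\lambda h_{\pi[i]}.\langle\cdot\rangle)(h_\pi P_K)$, if $\mathsf{sh}_s(\pi)=\lambda$.
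- $\mathsf{Split}(\pi):=h_\pi\,\mathsf I^{K-n}(\lambda h_{\pi1}\dots h_{\pi K}.\langle\cdot\rangle)$, if $\mathsf{sh}_s(\pi)=(y,n)$.

The innermost hole is filled with a *final term*. Removing $s$ then gives a context, which depends only on the shapes used. We may give different arities to different symbols, in which case $\mathsf{Split}(\pi)$ uses the arity of $y$.

Let $\theta$ map each symbol to the application node that supplies its tupler. These nodes are distinct and their occurrences are outside $s$, so $a\mapsto a\theta$ is injective.

**Lemma C.3 (Scripts).** *Evaluation goes once through each step and reaches the final term. If $h_\pi$ is bound and $\mathsf{node}_s(\pi)$ is defined, then $h_\pi$ converges if and only if $\pi\in D_s$, and it has the value of $\mathsf{node}_s(\pi)\theta$. For shape $(y,n)$, this value is the tupler of $y$ with its first $n$ variables bound to the nodes $\gamma_s(\pi,j)\theta$. In all cases $\mathsf{need}(\mathsf{node}_s(\pi)\theta)=\mathsf{need}(\mathsf{node}_s(\pi))\theta$.*

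*Proof.* The statements on $\mathsf{node}_s(\pi)\theta$ follow from Lemma 4.1. For neutral shapes one uses induction along $\gamma_1,\dots,\gamma_n$: a tupler returns an abstraction after each of its first $K$ arguments, without needing any node of its own.

The rest is by induction on the script. The handles $h_\varepsilon$ and $h_{\pi[i]}$ are bound to applications that lead to the stated instances by rule (β). In $\mathsf{Split}(\pi)$, the tupler receives its missing arguments and passes $a_1,\dots,a_K$ to the continuation. So, for $j\le n$, the handle $h_{\pi j}$ leads to $a_j$, and then to $\mathsf{arg}\,\gamma_s(\pi,j)\theta=\mathsf{node}_s(\pi j)\theta$. ∎

**Proof of Proposition 5.2.** Go through the positions $\pi\in E$ by increasing length. Add $\mathsf{Open}(\pi)$ if $\pi$ ends in an index, and then $\mathsf{Split}(\pi)$ if its shape is neutral. The final term is the handle of the λ-leaf if there is one, and $\mathsf I$ otherwise. This is a script for both terms.

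The handles evaluated are exactly those of $E$. Indeed, neutral positions are split and the λ-leaf is evaluated last. Any other position of shape $\lambda$ has a child in $E$, whose evaluation forces it.

By Lemma C.3, the needed nodes are the $W_s(E)$ nodes of $\mathsf{need}_s(E)\theta$, one node for each application of the script outside $s$ and the tuplers, and $K$ nodes in the body of a tupler for each split. Different splits give different nodes of the last kind, since they bind $k$ differently. Only the first number depends on $s$. ∎

**Proof of Proposition 5.3.** Let $(\pi,j)$ and $(\pi',j')$ be related by $\sim_t$ and not by $\sim_u$. By Lemma 4.1.3, a call determines its head symbol and the calls preceding it. So $j=j'$, and in $t$ the two positions have the same head and the same first $j$ calls.

Take the script that follows the prefixes of $\pi$ and $\pi'$ and splits both. Replace every tupler by
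$$\lambda a_1\dots a_j.\ (\lambda w.\lambda a_{j+1}\dots a_K.\lambda k.\,k\,a_1\cdots a_K\,w)\,(d\,\mathsf I),$$
where $d$ is a new variable, and let each $\mathsf{Split}(\sigma)$ bind one more variable $w_\sigma$. Handles behave as before. Use the final term $w_\pi(w_{\pi'}\mathsf I)$, and call the resulting context $S$.

The variable $w_\pi$ leads to the node of $d\,\mathsf I$ in the tupler of the head symbol whose last $j$ bindings are $\gamma_s(\pi,1)\theta,\dots,\gamma_s(\pi,j)\theta$. The same holds for $\pi'$. For $s=t$ these two nodes coincide. For $s=u$ they differ, by injectivity of $\theta$. No other node of $d\,\mathsf I$ is forced.

Hence, if $d\,\mathsf I$ evaluates to $\mathsf I$, so does $S\langle s\rangle$. It evaluates one node of $d\,\mathsf I$ for $t$ and two for $u$, and needs a fixed number of other nodes. Let
$$C_R:=\big(\lambda f.\ \underbrace{f(f(\cdots(f}_{R}\,\mathsf I)\cdots))\ \mathsf I\big)\ (\lambda d.\lambda o.S),$$
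with $o$ fresh. Each level binds $d$ to the level below, and the lowest binds it to $\mathsf I$. For $t$, each level runs $S$ once, so the cost is $O(R)$. For $u$, the number of runs doubles from each level to the next. Different runs have different nodes of $d\,\mathsf I$, since they bind $o$ differently. So the cost is at least $2^R$. ∎

**Proof of Proposition 5.4.** Suppose that the shapes differ, and let $\pi$ be a shortest position at which they do. The path to $\pi$ gives a script for both terms that binds $h:=h_\pi$. We choose a final term that separates their costs, using the following fact.

(∗) If a term evaluates to $P_K$ applied to $n$ arguments, then it converges when given at most $K-n$ further arguments, and diverges when given $K-n$ arguments followed by $\Omega$.

*Case 1: $\pi$ is in only one of $D_t$ and $D_u$.* Use $h$.

*Case 2: the shapes are $(y,n)\ne(y',n')$.* Choose arities $K$ for $y$ and $K'$ for $y'$ with $K-n\ne K'-n'$. Equal arities work if $n\ne n'$, and otherwise $y\ne y'$. Then (∗) separates the terms.

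*Case 3: up to symmetry, $\mathsf{sh}_t(\pi)=\lambda$ and $\mathsf{sh}_u(\pi)=(y,n)$.* Use a single arity $K$, and let $\pi_m$ be $\pi$ followed by $m$ letters $[0]$.

If every $\pi_m$ has shape $\lambda$ in $t$, then $h\,\mathsf I^{K-n}\Omega$ converges for $t$ by Lemma 4.1.1, and diverges for $u$.

Otherwise let $m\ge1$ be least such that $\pi_m$ does not have shape $\lambda$. If $\pi_m\notin D_t$, then $h\,P_K^m$ diverges for $t$ by Lemma 4.1.4, and converges for $u$. So let $\mathsf{sh}_t(\pi_m)=(y',n')$. The term $h\,P_K^m$ evaluates to a tupler with $n'$ arguments for $t$, and with $n+m$ arguments for $u$. If these numbers differ, (∗) applies.

There remains the case $n'=n+m$. Let $\gamma:=\gamma_t(\pi_m,n')$, and call $y_{\pi_1},\dots,y_{\pi_m}$ the *new* symbols.

- Suppose that no new symbol occurs in $\gamma$. Then $y'$ is not new, and no new symbol occurs in $\mathsf{arg}\,\gamma$. For $X\in\{\mathsf I,\Omega\}$, use the final term
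$$h\,\mathsf I^{m-1}X\,\mathsf I^{K-n'}(\lambda a_1\dots a_K.a_{n'}).$$
For $u$ it converges exactly when $X=\mathsf I$. For $t$ it converges exactly when $\mathsf{arg}\,\gamma$ does, whatever $X$ is. One of the two choices separates the terms.
- Suppose that a new symbol occurs in $\gamma$. Use $R$ nested copies of $h\,P_K^m\,\mathsf I^{K-n'}(\lambda a_1\dots a_K.\langle\cdot\rangle)$ around $\mathsf I$. Both runs converge, and they need the same number of nodes of the context. The number of needed nodes of $u$ does not depend on $R$. The run for $t$ needs $R$ distinct instances of $\gamma$, because each copy supplies the new symbols by its own applications. So the costs differ for large $R$. ∎

### C.3 Decidability and Complexity

**Proof of Theorem 5.6.** Compute the two normal forms. If they differ, so do the shapes, and $t\not\approx u$. Otherwise the shapes agree, and by Theorem 5.5 it is enough to decide $\mathsf{NT}(t)\ge\mathsf{NT}(u)$.

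The *erasure* of a position forgets the values of its indices. The set $D_t$ has a finite number $m$ of erasures, which can be read off the normal form. Values and needed nodes at each position are computable. By Lemma 4.2, the inclusion of sharing can be checked on positions with indices $0$ and $1$, since it involves two positions at a time.

For weights, put $\Delta(E):=W_t(E)-W_u(E)$. Let $\sigma\in E$ end in an index.

- Its *subtree* is the set of positions of $E$ that have $\sigma$ as a prefix.
- Its *profile* is the set of their erasures.
- It is *repeatable* if its subtree contains no λ-leaf.
- $O_s(E,\sigma)$ is the set of nodes of $\mathsf{need}_s(E)$ containing some $y_\tau$ with $\tau$ in its subtree.

Put $\Delta_\sigma(E):=|O_t(E,\sigma)|-|O_u(E,\sigma)|$.

By Lemma 4.2, the nodes of $O_s(E,\sigma)$ are needed only in the subtree of $\sigma$. Any other node needed there is also needed below each sibling with the same profile. Two facts follow.

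(a) If $\sigma$ has a sibling with the same profile, deleting its subtree removes exactly $O_s(E,\sigma)$ from $\mathsf{need}_s(E)$. This subtracts $\Delta_\sigma(E)$ from $\Delta(E)$, and from $\Delta_\tau(E)$ for each proper prefix $\tau$ of $\sigma$ ending in an index. The other remaining $\Delta_\tau(E)$ are unchanged.

(b) If $\sigma$ is repeatable, adding a copy of its subtree under a new sibling gives an exploration, and adds $\Delta_\sigma(E)$ to $\Delta(E)$.

Call $E$ *bad* if $\Delta(E)<0$, or if $\Delta_\tau(E)<0$ for some repeatable $\tau$. By (b), the inequality of weights fails if and only if a bad exploration exists.

Let $E$ be a smallest bad exploration, and suppose that it has two repeatable siblings with the same profile. If one of them, $\sigma$, has $\Delta_\sigma(E)<0$, delete the subtree of the other. Otherwise, delete a subtree, among the two, that does not contain the chosen witness $\tau$, if there is one. By (a) the result is bad in both cases, a contradiction.

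So a position of shape $\lambda$ has at most $2^m+1$ children in $E$. After renaming, all indices are at most $2^m$, and only finitely many explorations have to be checked. ∎

**Proof of Theorem 5.7.** The second alternative is Proposition 5.3. For the first, there are finitely many erasures, so by Lemma 4.2 there is a bound $b$ on $|\mathsf{need}(\mathsf{node}_u(\pi))|$. Hence $W_u(E)\le b\,|E|$. If $\mathsf{cost}(C\langle t\rangle)$ is finite, Proposition 5.1 gives
$$\mathsf{cost}(C\langle u\rangle)\le k+b\sum_r|E_r|\le(3b+1)\,(\mathsf{cost}(C\langle t\rangle)+1).\qquad∎$$

## D Proofs of Sect. 6 (No Böhm Theorem without Costs)

Here convergence means having a weak head normal form. We use two standard facts on the lazy λ-calculus [1, 11, 18].

- (F1) Terms with the same Lévy–Longo tree are contextually equivalent. This covers β-convertible terms, and any two divergent closed terms.
- (F2) If $t\sigma\simeq u\sigma$ for every substitution $\sigma$ of closed terms for the free variables, then $t\simeq u$.

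**Proof of Theorem 6.1.** The relation $\simeq$ is $\Pi^0_2$ by its definition. For hardness, we reduce the problem of whether a Turing machine $e$ halts on all inputs.

*Two Lists.* Compute a closed term $G_e$ such that $G_e\,\underline n=_\beta\mathsf I$ if $e$ halts on $n$, and $G_e\,\underline n$ diverges otherwise. With $\Theta$ a fixed point combinator, let
$$L(G):=\Theta\,\big(\lambda l.\lambda n.\lambda z.\,z\,(G\,n)\,(l\,(\mathsf{succ}\,n))\big)\,\underline0,\qquad L_1:=L(\lambda n.\mathsf I),\qquad L_2:=L(G_e).$$
If $e$ is total, then $L_1\simeq L_2$ by (F1). Otherwise let $V_0$ be the closed term selecting an entry on which $e$ does not halt. Then $V_0L_1=_\beta\mathsf I$, and $V_0L_2$ diverges.

*The Normal Forms.* For closed $L$ and fresh $x$, let $L^x$ be obtained by replacing every application $ab$ by $x\,a\,b$. This term is β-normal. Put
$$N:=x\,(v\,L_2^x),\qquad t:=v\,L_1^x\,\big(x\,(\lambda y.Ny)\big),\qquad u:=v\,L_1^x\,(x\,N),$$
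where $v$ is a variable. The terms $\lambda xv.t$ and $\lambda xv.u$ are closed, β-normal, and one η-step apart. We show that they are equivalent if and only if $e$ is total.

*Suppose that $e$ is not total.* Apply both terms to $\mathsf I$ and $V_0$. The first result is convertible to an abstraction. The second is convertible to $V_0L_2$, which diverges.

*Suppose that $e$ is total.* By (F2) and congruence, it suffices to compare $t$ and $u$ after substituting closed terms $X$ and $V$ for $x$ and $v$. Let $N'=X(VL_2^X)$ be the instance of $N$. If $N'$ converges, then $\lambda y.N'y=_\beta N'$ and we are done.

Assume that $N'$ diverges, and consider the weak head reduction of $Xz$ for a fresh variable $z$. It cannot reach an abstraction, for then $N'$ would converge. As $X$ is closed, three cases remain.

1. It diverges. Then $X(\lambda y.N'y)$ and $XN'$ both diverge.
2. It reaches $z\,s_1\cdots s_k$ with $k\ge1$. Then both terms reduce to $N'$ applied to $k$ arguments, and again both diverge.
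3. It reaches $z$. Then $Xa=_\beta a$ for every $a$, so $L_i^X=_\beta L_i$ and $N'=_\beta VL_2$.

In cases 1 and 2, the instances of $t$ and $u$ are equivalent by (F1) and congruence. In case 3, $VL_2$ diverges, and hence so does $VL_1$, because $L_1\simeq L_2$. Both instances then have a divergent head, and they are equivalent by (F1). ∎
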